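# A short proof of coexistence for the two-scale multitype contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanchier showed that, on a lattice of large patches joined at their centers, the two types of the multitype contact process coexist for a set of parameters of positive Lebesgue measure. We give a short proof of this theorem. Each type takes shelter on pairs of adjacent vertices, and two elementary estimates on Poisson processes show that it survives whatever the other type does. The argument gives an explicit coexistence region that does not depend on the patch size. It applies to all patches of side at least five and to arbitrary death rates, including equal ones.

## 1. Introduction

In the multitype contact process of Neuhauser [10], two types of particles compete for the empty vertices of a graph. On $\mathbb Z^d$ with equal death rates, the types cannot coexist unless their birth rates are also equal [5, 9, 10]. Neuhauser conjectured that, for general death rates, coexistence requires equal ratios of birth rate to death rate, and so occurs only on a null set of parameters. Other graphs behave differently. Cox and Schinazi [3] found non-homogeneous stationary distributions with both types on regular trees. Lanchier [7] obtained coexistence with positive densities, for a set of parameters of positive measure, on a periodic graph introduced in [1]. This last result is the subject of the present paper.

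To define the model, consider a graph with bounded degrees in which each edge is either *short*, written $x\sim y$, or *long*, written $x\leftrightarrow y$. Each vertex is empty (state 0) or holds a particle of type 1 or 2. For $i=1,2$, the process $\eta_t$ has transition rates

$$
c_{0\to i}(x,\eta)=B_i\sum_{y\leftrightarrow x}\mathbf 1\{\eta(y)=i\}+\beta_i\sum_{y\sim x}\mathbf 1\{\eta(y)=i\},\qquad c_{i\to0}(x,\eta)=\delta_i .
$$

The *two-scale lattice* has vertex set $\mathbb Z^d$ and depends on an odd integer $N$. Its *patches* are the cubes $Nw+(-N/2,N/2)^d$, $w\in\mathbb Z^d$. Short edges join nearest neighbors in the same patch, and long edges join the centers $Nw$ and $Nw'$ when $\|w-w'\|=1$.

We say that *coexistence* occurs if there is a stationary distribution under which, almost surely, both types have a positive spatial density. In particular, a mixture of two one-type distributions does not count. The main theorem of [7], Theorem 3 there, states that in every dimension the coexistence region has positive Lebesgue measure when $N$ is large. We prove it in the following stronger form.

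**Theorem 1.** *For all $d\ge1$ and $a>1$ there is $\kappa=\kappa(a,d)>0$ such that coexistence occurs on the two-scale lattice for every odd $N\ge5$, and also for $N=3$ if $d\ge2$, whenever*

$$
\frac1a<\delta_1,\delta_2<a,\qquad 1+\beta_1+\beta_2+B_2<\kappa B_1,\qquad (1+\beta_1)\,B_1^4<\kappa\,\min(\beta_2,B_2)^5. \tag{1}
$$

*In particular, the coexistence region has positive Lebesgue measure.*

The last assertion holds because (1) defines an open set which, for $\lambda$ large, contains the point

$$
\delta_1=\delta_2=\beta_1=1,\qquad \beta_2=B_2=\lambda^5,\qquad B_1=\lambda^6 .
$$

Since equal death rates are allowed, the contrast with $\mathbb Z^d$ can be seen without assuming Neuhauser's conjecture.

The proof in [7] shows that type 2 persists in a large patch for an exponentially long time. It uses the ancestor hierarchy, renewal points, a repositioning algorithm, finite-volume estimates, block constructions at two spatial scales and a perturbation argument. We replace the large patch by a single edge. If the birth rate along an edge is high, two particles of the same type at its endpoints replace each other almost immediately after each death. The pair then lasts long enough to send offspring to the next such edge. Type 1 shelters in this way on long edges, and type 2 on short edges away from the centers. One proposition covers both types, and the only input besides basic facts on Markov processes and the ergodic theorem is that dense oriented percolation percolates.

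The division of roles between the types, and the use of a separate percolation comparison for each, come from [7]. The comparison method is due to Bramson and Durrett [2, 4]. Storing particles in small subgraphs and relaying them along paths is a familiar device for the one-type process, going back to Pemantle [11]. Our region (1) is not the one found in [7], where $\beta_2$ may be any supercritical value, $\beta_1$ and $\delta_1$ are small, and $N$ is chosen last. Theorems 1 and 2 of [7] are neither used nor reproved here.

Finally, the argument uses little of the graph. A *comb* is a family of distinct vertices $x_j,y_j,z_j$, $j\ge0$, such that

$$
x_j\leftrightarrow x_{j+1},\qquad x_j\sim y_j\sim z_j,\qquad\text{no long edge is incident to $y_j$ or $z_j$.}
$$

**Theorem 2.** *For all $a>1$ and $D$ there is $\kappa=\kappa(a,D)>0$ such that the following holds on every graph that has degrees at most $D$ and contains a comb. Under (1), there is a stationary distribution $\mu$ under which both types are almost surely present and, for all $j\ge0$,*

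$$
\mu\big(\text{there is a 1 in }\{x_j,x_{j+1}\}\text{ and a 2 in }\{y_j,z_j\}\big)\ \ge\ 4/5 .
$$

This covers the general two-scale graphs described in the introduction of [7], when their degrees are bounded and $N\ge5$. Such a graph contains an infinite self-avoiding path $(x_j)$ of long edges, and each $x_j$ lies on a self-avoiding path of at least $N$ short edges. Moreover, joining two distinct endpoints of long edges takes at least $N$ short edges. Two steps from each $x_j$ along its path of short edges therefore produce a comb.

## 2. Survival along a chain of shelters

We construct the process from independent Poisson processes, following Harris [6]. Each type $i=1,2$ has its own marks.

| mark | location | rate | effect |
|---|---|---|---|
| $i$-cross | vertex $v$ | $\delta_i$ | $v$ becomes empty if it is of type $i$ |
| $i$-arrow | directed edge $u\to v$ | $\beta_i$ if short, $B_i$ if long | $v$ becomes of type $i$ if it is empty and $u$ is of type $i$ |

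The *marks of $v$* are the crosses at $v$ and the arrows pointing to $v$. Only these marks can change the state of $v$, and the marks of different vertices are independent.

Throughout this section, one type $i$ is fixed and $i'=3-i$ denotes the other one.

**Definition 2.1.** A *chain* consists of edges $S_0,S_1,\dots$, called *shelters*, and self-avoiding paths $\pi_0,\pi_1,\dots$ with six vertices each, such that

1. the first edge of $\pi_j$ is $S_{j+1}$ and its last edge is $S_j$;
2. $\pi_j$ and $\pi_k$ have no vertex in common when $|j-k|\ge2$.

A shelter is *full* when both of its vertices are of type $i$.

Given a chain, let $b>0$, $r$ and $R$ be such that

- along each edge of each $\pi_j$, the $i$-arrows have rate at least $b$;
- the $i'$-arrows pointing to the vertices of any one shelter have total rate at most $r$;
- the arrows pointing to any one vertex have total rate at most $R$.

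**Proposition 2.2.** *For every $a>1$ there is $c=c(a)\in(0,1)$ with the following property. Assume that $1/a<\delta_1,\delta_2<a$, that all shelters are full at time 0, and that*

$$
(1+r)\,R^4\le c\,b^5 . \tag{2}
$$

*Then, for all $t\ge0$, the shelter $S_0$ contains a particle of type $i$ at time $t$ with probability at least $9/10$.*

Since $R\ge b$, condition (2) forces $b\ge1$, which we assume from now on. The proof rests on two lemmas. The first shows that a full shelter is rarely lost, and the second that it has a fair chance of filling the next one.

A *threat* to a shelter $S$ is an $i$-cross in $S$ or an $i'$-arrow pointing to a vertex of $S$. We call $S$ *safe* in $[s,s+1]$ if every $i$-cross in $S$ during this interval is *repaired*. This means that, before the next threat and before time $s+1$, an $i$-arrow points from the other vertex of $S$ to the vertex of the cross.

**Lemma 2.3.** *If $S$ is full at time $s$ and safe in $[s,s+1]$, then it contains a particle of type $i$ throughout this interval and is full at time $s+1$. Moreover,*

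$$
P(S\text{ is not safe in }[s,s+1])\ \le\ q:=6a^2(1+r)/b .
$$

*Proof.* Let $S=\{u,v\}$. While $S$ is full, only an $i$-cross can change its state. Say that one occurs at $u$. Until the next threat, $v$ remains of type $i$ and $u$ is either empty or of type $i$. Hence $S$ is full again after the repairing arrow. Applying this to the successive crosses proves the first claim.

Threats occur at rate at most $2a+r$, and the repairing arrow at rate at least $b$. A cross at time $s+1-t$ therefore goes unrepaired with probability at most $(2a+r)/b+e^{-bt}$. Since $i$-crosses occur in $S$ at rate at most $2a$, the expected number of unrepaired crosses is at most

$$
2a\int_0^1\Big(\frac{2a+r}{b}+e^{-bt}\Big)\,dt\ \le\ \frac{2a\,(2a+r+1)}{b}\ \le\ q .\qquad\square
$$

Next, write $\pi_j=(v_0,\dots,v_5)$, so that $S_{j+1}=\{v_0,v_1\}$ and $S_j=\{v_4,v_5\}$. We say that $\pi_j$ *transmits* in $[s,s+4]$ if the following events $E_0,\dots,E_4$ all occur.

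- $E_0$: there is no $i$-cross on $\pi_j$ during $[s,s+4]$.
- $E_k$, for $1\le k\le4$: there is an $i'$-cross at $v_{k+1}$ during $[s+k-1,\,s+k-\tfrac12]$. After the first such cross, the next arrow pointing to $v_{k+1}$ comes within time $\tfrac12$ and is an $i$-arrow from $v_k$.

**Lemma 2.4.** *If $S_{j+1}$ is full at time $s$ and $\pi_j$ transmits in $[s,s+4]$, then $S_j$ is full at time $s+4$. Moreover,*

$$
P(\pi_j\text{ transmits in }[s,s+4])\ \ge\ p:=c_0\,(b/R)^4,\qquad\text{where }c_0=e^{-24a}\big(1-e^{-1/(2a)}\big)^8 .
$$

*Proof.* On $E_0$, a vertex of $\pi_j$ that is of type $i$ keeps this type until time $s+4$. Suppose that $v_k$ is of type $i$ at time $s+k-1$, as is the case for $k=1$. Just after the $i'$-cross in $E_k$, the vertex $v_{k+1}$ is empty or of type $i$. It is thus of type $i$ after the next arrow pointing to it, and hence at time $s+k$. By induction, $v_1,\dots,v_5$ are all of type $i$ at time $s+4$.

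The five events involve different Poisson processes, so they are independent, and $P(E_0)\ge e^{-24a}$. The total rate of arrows pointing to $v_{k+1}$ lies between $b$ and $R$, and $b\ge1>1/a$. Therefore, for $1\le k\le4$,

$$
P(E_k)\ \ge\ \big(1-e^{-1/(2a)}\big)\big(1-e^{-b/2}\big)\frac bR\ \ge\ \big(1-e^{-1/(2a)}\big)^2\,\frac bR .\qquad\square
$$

To combine the two lemmas we use the standard contour estimate for oriented percolation. The statement below is Theorem A.1 of [4] with dependence range $M=2$, after the change of coordinates $(j,k)\mapsto(2j-k,k)$.

**Lemma 2.5** (Durrett [4]). *There is $\gamma\in(0,1/20]$ with the following property. Let the sites of $\mathbb Z_+^2$ be open or closed at random, each being closed with probability at most $\gamma$. Assume that the states of the sites in a set are independent whenever that set contains no pair $(j,k),(j+1,k)$. Then, with probability at least $19/20$, there is an infinite path of open sites that starts at $(0,0)$ and has steps in $\{(0,1),(1,1)\}$.*

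*Proof of Proposition 2.2.* Set

$$
\ell=\log(2/\gamma),\qquad n=\lceil \ell/p\rceil\le(\ell+1)/p,\qquad T=4n,\qquad c=\frac{\gamma\,c_0}{96\,a^2(\ell+1)} .
$$

Call $(j,m)\in\mathbb Z_+^2$ *good* if

1. both $S_j$ and $S_{j+1}$ are safe in each of the $T$ unit intervals that make up $[mT,(m+1)T]$;
2. $\pi_j$ transmits in at least one of the $n$ intervals of length four that make up $[mT,(m+1)T]$.

Condition (2) gives $q/p\le 6a^2c/c_0$. Since the $n$ attempts at transmission are independent,

$$
P\big((j,m)\text{ is not good}\big)\ \le\ 2Tq+(1-p)^n\ \le\ 8(\ell+1)\,\frac qp+e^{-\ell}\ \le\ \gamma .
$$

Lemmas 2.3 and 2.4 also show that

$$
(j,m)\text{ good, and }S_j\text{ or }S_{j+1}\text{ full at time }mT\quad\Longrightarrow\quad S_j\text{ full at time }(m+1)T. \tag{3}
$$

Indeed, a shelter that is full at an integer time stays full at integer times as long as it is safe. If $S_{j+1}$ is full at time $mT$, it is therefore full when the transmission starts, and $S_j$ is full from the end of the transmission on, at integer times up to $(m+1)T$.

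Now fix $t$ and let $m=\lfloor t/T\rfloor$. Declare $(j,k)$ open if $k\ge m$ or if $(j,m-1-k)$ is good. Whether a site $(j,m')$ is good depends only on the marks of the vertices of $\pi_j$ during $[m'T,(m'+1)T]$. By condition 2 in Definition 2.1, Lemma 2.5 applies. With probability at least $19/20$, there is thus an open path $(j_k,k)$, $k\ge0$, with $j_0=0$ and $j_{k+1}\in\{j_k,j_k+1\}$.

The shelter $S_{j_m}$ is full at time 0. By (3) and downward induction on $k$, the shelter $S_{j_k}$ is full at time $(m-k)T$. In particular, $S_0$ is full at time $mT$. If in addition $(0,m)$ is good, Lemma 2.3 shows that $S_0$ contains a particle of type $i$ at time $t$. Both events occur with probability at least $19/20-\gamma\ge9/10$. $\square$

## 3. Proof of Theorems 1 and 2

*Proof of Theorem 2.* Take $\kappa=c/(2D)^5$, with $c$ as in Proposition 2.2. Start the process with type 1 at every endpoint of a long edge and type 2 everywhere else. By (1), $B_1$ is the largest birth rate, so we may take $R=2DB_1$ for both types.

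For type 1, use the chain

$$
S_j=\{x_{4j},x_{4j+1}\},\qquad \pi_j=(x_{4j+5},x_{4j+4},\dots,x_{4j}),
$$

with $b=B_1$ and $r=2D(\beta_2+B_2)$. Then (2) holds because

$$
\frac{(1+r)R^4}{b^5}\ \le\ (2D)^5\,\frac{1+\beta_2+B_2}{B_1}\ \le\ c .
$$

For type 2, use the chain

$$
S_j=\{y_j,z_j\},\qquad \pi_j=(z_{j+1},y_{j+1},x_{j+1},x_j,y_j,z_j),
$$

with $b=\min(\beta_2,B_2)$. No long edge touches these shelters, so we may take $r=2D\beta_1$. Then (2) holds because

$$
\frac{(1+r)R^4}{b^5}\ \le\ (2D)^5\,\frac{(1+\beta_1)B_1^4}{\min(\beta_2,B_2)^5}\ \le\ c .
$$

In both cases the shelters are full at time 0. Let $A_j$ be the set of configurations with a 1 in $\{x_j,x_{j+1}\}$ and a 2 in $\{y_j,z_j\}$. Applying Proposition 2.2 to each type gives $P(\eta_t\in A_0)\ge4/5$ for all $t$. Removing the first $j$ triples from a comb leaves a comb, so the same bound holds for every $A_j$.

The process is Feller and its state space is compact. Hence the averages $t^{-1}\int_0^tP(\eta_s\in\cdot\,)\,ds$ have a weak limit point $\nu$ as $t\to\infty$, and $\nu$ is stationary [8, Proposition I.1.8]. Each $A_j$ depends on finitely many vertices, so $\nu(A_j)\ge4/5$.

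Let $C\supset A_j$ be the set of configurations containing both types, and put $\mu=\nu(\,\cdot\mid C)$. Then $\mu(C)=1$ and $\mu(A_j)\ge4/5$. It remains to check that $\mu$ is stationary. Start the process from $\nu$. A type that is absent never reappears, so $\{\eta_t\in C\}\subset\{\eta_0\in C\}$ almost surely. These two events have the same probability, so they coincide almost surely. For every measurable set $F$, it follows that

$$
P_\nu(\eta_t\in F\mid\eta_0\in C)=P_\nu(\eta_t\in F\mid\eta_t\in C)=\mu(F).\qquad\square
$$

*Proof of Theorem 1.* The two-scale lattice has degrees at most $4d$. With $e_1,e_2$ the first two coordinate vectors, it contains the comb

$$
x_j=jNe_1,\qquad y_j=x_j+e_1,\qquad z_j=\begin{cases}x_j+2e_1&\text{if }N\ge5,\\ x_j+e_1+e_2&\text{if }N=3\text{ and }d\ge2.\end{cases}
$$

Theorem 2 therefore applies, with a constant $\kappa$ that does not depend on $N$. The dynamics, the initial configuration and the set $C$ in its proof are invariant under translations by $N\mathbb Z^d$, and hence so is $\mu$.

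By the ergodic theorem, for each $x\in\mathbb Z^d$ the frequency $f_x$ of type $i$ along $x+N\mathbb Z^d$ exists $\mu$-almost surely. It equals the conditional probability of $\{\eta(x)=i\}$ given the invariant $\sigma$-field, so

$$
\mu\big(\eta(x)=i,\ f_x=0\big)=\int f_x\,\mathbf 1\{f_x=0\}\,d\mu=0 .
$$

Almost surely some vertex is of type $i$, so almost surely some $f_x$ is positive. The density of type $i$ is the average of $f_x$ over one patch, and is thus almost surely positive for $i=1,2$. $\square$
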